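\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\p}{\mathfrak p}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[The local-global principle in all periods]{The local-global principle for quadratic polynomials in all periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $K$ be a number field. Krumm asked whether a polynomial $x^2+c$ with a point of period $n$ in every non-archimedean completion of $K$ must have such a point in $K$. He proved this for $n\le3$, and for all but finitely many $c$ when $n\in\{4,5\}$. We show that the principle holds in all periods simultaneously for all but $O(B^\epsilon)$ of the parameters of height at most $B$, and that the same is true of Krumm's strong form of Poonen's conjecture. For $n\in\{4,5\}$ we show that there is no exception at all, under explicit conditions on the class group of $K$ and on a few small primes. Finally, for every $n\ge4$ we construct number fields over which the principle fails.
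\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a number field and $f\in K[x]$ a quadratic polynomial, with iterates $f^n$. An element $x$ of an extension of $K$ has \emph{period} $n$ if $n$ is the least positive integer with $f^n(x)=x$. Its orbit is then called an \emph{$n$-cycle}. A \emph{prime} of $K$ will always be a finite prime $\p$, with completion $K_\p$. Krumm \cite{K1} introduced the following local-global principle.
\begin{equation}\tag*{$\calE(f,n)$}
\textit{If each completion $K_\p$ contains a point of period $n$ for $f$, then so does $K$.}
\end{equation}
The principle is invariant under linear conjugation, so we may take $f=f_c:=x^2+c$ with $c\in K$.

The main results of \cite{K1} are that $\calE(f_c,n)$ always holds for $n\le3$, and that it holds for all but finitely many $c\in K$ when $n\in\{4,5\}$. Over $\Q$, Krumm conjectured that for every $c$ and every $n\ge4$, a positive proportion of the fields $\Q_p$ contain no point of period $n$ \cite[Conj.~5.1]{K1}. This strengthens Poonen's conjecture \cite{Po} that there is no rational point of period $n\ge4$. Krumm's conjecture is known for $n=4$ by \cite{K1}, and for $n=5$ by recent work of Panraksa \cite{Pa}. For $n\in\{6,7,9\}$ it holds outside a finite set of parameters \cite{K2}, and for arbitrary $n$ it holds outside a thin set depending on $n$ \cite{K1}.

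These results treat one period at a time. Our main result, proved in \S\ref{all_section}, treats all periods together. Let $H$ be the multiplicative Weil height relative to $K$. The number of $c\in K$ with $H(c)\le B$ has order $B^2$.

\begin{thm}\label{main_thm}
Let $K$ be a number field and let $\epsilon>0$. All but $O_{K,\epsilon}(B^\epsilon)$ of the elements $c\in K$ with $H(c)\le B$ have both of the following properties.
\begin{enumerate}
\item The statement $\calE(f_c,n)$ holds for every $n\ge1$.
\item For every $n\ge4$, the primes $\p$ such that $f_c$ has no point of period $n$ in $K_\p$ have positive density.
\end{enumerate}
\end{thm}

In periods $4$ and $5$ we can remove Krumm's finite set of exceptions over many fields. The next result is proved in Theorems \ref{period4_thm} and \ref{period5_thm}.

\begin{thm}\label{45_thm}
Let $K$ be a number field.
\begin{enumerate}
\item Suppose that $2$, $5$ and $17$ are unramified in $K$ and that the Sylow $2$-subgroup of the class group of $K$ is cyclic. Then $\calE(f,4)$ holds for every quadratic $f\in K[x]$.
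\item Suppose that $31$ is unramified in $K$, that no prime above $2$ has residue degree divisible by $4$ or by $15$, and that the narrow class number of $K$ is prime to $10$. Then $\calE(f,5)$ holds for every quadratic $f\in K[x]$.
\end{enumerate}
\end{thm}

By genus theory, (1) covers every quadratic field whose discriminant is prime to $170$ and has at most two prime factors. Part (2) covers every field of degree at most $3$ and narrow class number $1$ in which $31$ is unramified. The case $K=\Q$ is contained in \cite{K1} and \cite{Pa}, where it rests on determining rational points or divisors on curves. Our proof needs no such computation.

It is left open in \cite{K1} whether the principle ever fails. In \S\ref{counter_section} we show that it does. Thus the range $n\le3$ in Krumm's theorem is optimal, and Theorem \ref{45_thm} requires some hypothesis on $K$.

\begin{thm}\label{counter_thm}
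For all integers $n\ge4$ and $M\ge1$ there is a number field $K$ over which $\calE(f_c,n)$ fails for at least $M$ values of $c$.
\end{thm}

One would like the exceptional set in Theorem \ref{main_thm} to be finite. We do not prove this. It would imply the uniform boundedness conjecture of Morton and Silverman \cite{MS} for periodic points of quadratic polynomials over $K$. That conjecture has been proved for $x^d+c$ with $d\ge4$ by Zhang \cite{Zh}, but is open for $d=2$.

The proofs rest on two ideas. The first is that if $f_c$ has a point of period $n$ almost everywhere locally, then some of its points of period $n$ generate a field whose ramification is bounded independently of $c$. This gives Theorem \ref{45_thm}, and it shows that each single period has finitely many exceptions. The second is that such an $f_c$ must have a long cycle modulo each prime of good reduction, up to a factor coming from the multiplier and the residue characteristic. This condition can be sieved uniformly in $n$.

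In \S\ref{prelim_section} we collect background material, and in \S\ref{ram_section} we prove the bound on ramification. Theorems \ref{45_thm} and \ref{counter_thm} are proved in \S\ref{fixed_section}, and the sieve is carried out in \S\ref{all_section}.

\section{Preliminaries on dynatomic polynomials and local roots}\label{prelim_section}

From now on $n\ge4$. For each prime $\p$ we fix an extension $|\cdot|$ of its absolute value to $\bar K$. Decomposition and inertia groups refer to this extension. A bar over an element denotes reduction, $\F_\p$ is the residue field, and $N\p=\#\F_\p$.

\subsection{Dynatomic polynomials}
The $n$-th dynatomic polynomial is
\[\Phi_n(t,x)=\prod_{d\mid n}\bigl(f_t^d(x)-x\bigr)^{\mu(n/d)}\in\Z[t,x].\]
It is monic in $x$ and has total degree at most $2^n$. We write $\Phi_{n,c}(x)=\Phi_n(c,x)$. Every point of period $n$ for $f_c$ is a root of $\Phi_{n,c}$. If $\Phi_{n,c}$ is separable, its roots form $r=(\deg_x\Phi_n)/n$ cycles of length $n$. Galois automorphisms commute with $f_c$, so one that fixes a root fixes its whole cycle pointwise.

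Let $\Delta_n(t)=\prod(1-\lambda)$, where $\lambda=(f_t^n)'(x)$ runs over the multipliers of the $r$ cycles of the generic map $f_t$. Put $D_n=\disc\Delta_n$. We use the following known facts, for most of which \cite[\S3]{DK} is a convenient summary.

\begin{thm}\label{facts}\mbox{}
\begin{enumerate}
\item \textup{(Morton--Vivaldi \cite{MV})} We have $D_n\ne0$. There is a factorization $\Delta_n=\prod_{d\mid n}\Delta_{n,d}$ in $\Z[t]$ such that
\[\disc_x\Phi_n=\pm\Delta_{n,n}^{\,n}\prod_{d\mid n,\ d<n}\Delta_{n,d}^{\,n-d},\qquad \Res_x(\Phi_n,\Phi_d)=\pm\Delta_{n,d}^{\,d}\quad(d\mid n,\ d<n).\]
\item \textup{(Bousch \cite[Chap.~3]{Bo}; see also \cite{M1})} The curve $\Phi_n=0$ is geometrically irreducible of genus at least $2$. The Galois group of $\Phi_n$ over $\C(t)$ is the group $W$ of all permutations of the roots that commute with $f_t$.
\item \textup{(Morton \cite[Thm.~B]{M1})} If $p\nmid2D_n$, then $\Phi_n$ is absolutely irreducible modulo $p$.
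\item \textup{(\cite[Thm.~4.5]{Si})} In characteristic $p$, suppose that a root of $\Phi_{n,c}$ has period $m$ and multiplier $\lambda$. Then either $n=m$, or $\lambda$ has finite multiplicative order $s$ and $n=msp^e$ with $e\ge0$.
\end{enumerate}
\end{thm}

\begin{lem}\label{Dn_lem}
The polynomial $\Delta_n$ has degree $\nu\le2^{n-1}$ and leading coefficient $\pm4^\nu$. The integer $D_n$ has $O(4^n)$ prime factors.
\end{lem}
\begin{proof}
As $t\to\infty$ in $\C$, the periodic points satisfy $|x|\sim|t|^{1/2}$, so each multiplier satisfies $|\lambda|\sim|4t|^{n/2}$. This gives the first assertion with $\nu=nr/2$. The roots of $\Delta_n$ are parabolic parameters. They lie in the Mandelbrot set, hence in the disc $|t|\le2$. Therefore $|D_n|\le4^{\nu(2\nu-2)}4^{\nu(\nu-1)}$.
\end{proof}

\subsection{Local roots}
Let $\calA_n$ be the set of $c\in K$ such that $\Phi_{n,c}$ has a root in $K_\p$ for a set of primes of Dirichlet density $1$. By the Chebotarev density theorem (see \cite[Thm.~2.1]{K1}),
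\begin{equation}\label{fix_eq}
c\in\calA_n\iff\text{every element of $\Gal(\bar K/K)$ fixes a root of $\Phi_{n,c}$.}
\end{equation}
If $c\notin\calA_n$, then a positive proportion of the fields $K_\p$ contain no point of period $n$, and in particular $\calE(f_c,n)$ holds. Although $\calA_n$ is defined by a density, \eqref{fix_eq} gives information at every prime.

\begin{lem}\label{red_lem}
Let $c\in\calA_n$ be integral at a prime $\p$ above $p$. Then $\Phi_n(\bar c,x)$ has a root in $\F_\p$. Consequently $n=msp^e$, where $m$ is the length of a cycle of $f_{\bar c}$ in $\F_\p$, $s$ divides $N\p-1$, and $e\ge0$.
\end{lem}
\begin{proof}
Take an element of the decomposition group that induces the Frobenius automorphism. By \eqref{fix_eq} it fixes a root of $\Phi_{n,c}$. This root is integral, and its reduction lies in $\F_\p$. Now apply Theorem \ref{facts}(4).
\end{proof}

\section{Ramification conditions for the existence of local periodic points}\label{ram_section}

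In this section $f=f_c$, and $R\subset\bar K$ is the set of roots of $\Phi_{n,c}$. The fixed points of $f$ are denoted by $\alpha$ and $\beta=1-\alpha$. We study inertia at three kinds of primes. The first lemma uses the familiar coding of periodic points by itineraries; compare \cite{BBP}.

\begin{lem}\label{pole_lem}
Let $c\in\calA_n$ and suppose that $|4c|>1$ at $\p$. Then $\Phi_{n,c}$ is separable and splits over $K_\p$.
\end{lem}
\begin{proof}
Put $\rho=|\alpha-\beta|=|1-4c|^{1/2}>1$, so that $|2\alpha|=|2\beta|=\rho$. We have $f(x)-\alpha=(x-\alpha)(x+\alpha)$, so a point with $|x-\alpha|>\rho$ has unbounded orbit. A periodic point $x$ therefore satisfies $|x-\alpha|\,|x+\alpha|\le\rho$. The two factors differ by $2\alpha$, so one has absolute value at least $\rho$ and the other at most $1$. Since $x+\alpha=x-\beta+1$, the point $x$ lies in exactly one of the closed unit discs about $\alpha$ and $\beta$.

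If $x$ and $y$ lie in the same disc, then $|x+y|=\rho$ and $|f(x)-f(y)|=\rho|x-y|$. Hence $|(f^n)'(x)|=\rho^n$ at periodic points, and $f^n(x)-x$ is separable. Moreover, a periodic point is determined by the sequence of discs that its orbit visits. An element of the decomposition group exchanging $\alpha$ and $\beta$ would exchange the discs and fix no root, contrary to \eqref{fix_eq}. So the decomposition group preserves both discs, and it fixes every periodic point.
\end{proof}

\begin{lem}\label{two_lem}
Let $c\in\calA_n$ and $\p\mid2$. Suppose that $|4c|\le1$ and $(4c)^n\not\equiv1\pmod\p$. Then $\Phi_{n,c}$ is separable, and the inertia group at $\p$ acts trivially on $R$.
\end{lem}
\begin{proof}
The substitution $z=x-\alpha$ conjugates $f$ to $g(z)=z^2+\lambda z$, where $\lambda=2\alpha$. Since $\lambda^2-2\lambda+4c=0$, the element $\lambda$ is integral and $\bar\lambda^2=\overline{4c}$. The derivative of $\bar g^n(z)-z$ is the nonzero constant $\bar\lambda^n-1$. Thus $\Phi_{n,c}$ is separable, and the map $x\mapsto\overline{x-\alpha}$ is injective on $R$. For every automorphism $\sigma$ we have
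\begin{equation}\label{translate_eq}
\sigma(x)-\alpha=\sigma(x-\alpha)+b_\sigma,\qquad b_\sigma=\sigma(\alpha)-\alpha\in\{0,1-\lambda\}.
\end{equation}
An inertia element $\sigma$ therefore acts on the reductions $\overline{x-\alpha}$ as translation by $\bar b_\sigma$. It fixes a root, so this translation is trivial.
\end{proof}

For a permutation $\tau$ of $R$, let $\ind(\tau)$ be $\#R$ minus the number of orbits of $\tau$.

\begin{lem}\label{index_lem}
Suppose that $\Phi_{n,c}$ is separable and that $c$ is integral at $\p$. Let $\tau$ belong to the inertia group. Then $\ind(\tau)$ is at most the multiplicity of $\bar c$ as a root of $\disc_x\Phi_n$ modulo $\p$.
\end{lem}
\begin{proof}
Write $P=\Phi_n(\bar c,x)$. Roots in the same orbit of $\tau$ have the same reduction, so $\ind(\tau)\le\deg\gcd(P,P')$. Up to sign, the reduced discriminant is the determinant of multiplication by $\partial\Phi_n/\partial x$ on the free $\F_\p[t]$-module $\F_\p[t,x]/(\Phi_n)$. At $t=\bar c$ this map has corank $\deg\gcd(P,P')$, so its determinant vanishes to at least that order.
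\end{proof}

The splitting field of $\Phi_{n,c}$ can be ramified at any odd prime dividing $\Delta_n(c)$. The next theorem shows that almost all of this ramification comes from roots that are not needed in \eqref{fix_eq}.

\begin{thm}\label{ram_thm}
Let $c\in\calA_n$ with $\Phi_{n,c}$ separable. There is a Galois-stable set $\Omega\subseteq R$ with the following properties.
\begin{enumerate}
\item Every element of $\Gal(\bar K/K)$ fixes a point of $\Omega$.
\item If $\p$ ramifies in $K(\Omega)$, then $\p\mid2D_n$ and $4c$ is integral at $\p$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $G$ be the Galois group of $\Phi_{n,c}$. Among the subsets of $R$ that are stable under $G$ and $f$ and satisfy (1), choose a minimal one $\Omega$. In view of Lemma \ref{pole_lem}, it suffices to consider a prime $\p\nmid2D_n$ at which $c$ is integral. Let $\tau\in G$ be a nontrivial inertia element at $\p$. We must show that $\tau$ is trivial on $\Omega$.

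We first determine the shape of $\tau$. The polynomial $\Delta_n$ is separable modulo $\p$, so Theorem \ref{facts}(1) and Lemma \ref{index_lem} give $\ind(\tau)\le n$. The inequality is strict if $\Delta_{n,d}(\bar c)=0$ for some $d<n$. If $\tau$ permutes $j\ge2$ cycles cyclically, these contribute at least $(j-1)n$ to $\ind(\tau)$. If $\tau$ acts on a cycle as a nontrivial rotation, this cycle contributes at least $n/2$. In that case its reduction has period $d$ for a proper divisor $d$ of $n$, so $\Delta_{n,d}(\bar c)=0$ by the resultant formula, and $\ind(\tau)<n$. Hence either $\tau$ rotates one cycle or it interchanges two cycles, and it fixes all other roots.

In both cases the set $\Sigma$ of roots moved by $\tau$ lies in a single orbit $O$ of the group generated by $G$ and $f$. Suppose that $O\subseteq\Omega$. By minimality, some $\sigma\in G$ has no fixed point in $\Omega\setminus O$. Choose such a $\sigma$ with as few fixed points in $O$ as possible. By (1), it fixes some cycle $Z\subseteq O$ pointwise. Since $G$ is transitive on the cycles in $O$, we may replace $\tau$ by a conjugate and assume that $Z\subseteq\Sigma$.

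The element $\sigma\tau$ agrees with $\sigma$ outside $\Sigma$, and it has no fixed point in $\Sigma$. Indeed, if $\Sigma=Z$, then $\sigma\tau=\tau$ on $Z$. If $\Sigma=Z\cup Z'$, then $\sigma\tau(Z')=Z$ and $\sigma\tau(Z)=\sigma(Z')\ne Z$. This contradicts the choice of $\sigma$. Therefore $O$ is disjoint from $\Omega$, and $\tau$ is trivial on $\Omega$.
\end{proof}

\begin{cor}\label{finite_cor}
For every $n\ge4$ the set $\calA_n$ is finite.
\end{cor}
\begin{proof}
We may discard the finitely many $c$ for which $\Phi_{n,c}$ is inseparable. The fields $K(\Omega)$ have degree at most $(2^n)!$ over $K$ and are unramified outside $2D_n$. By Hermite's theorem they all lie in one number field $L$. Each remaining $c\in\calA_n$ is thus a coordinate of an $L$-point on the curve $\Phi_n=0$. There are finitely many such points, by Theorem \ref{facts}(2) and Faltings's theorem.
\end{proof}

\begin{cor}
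Let $K=\Q$. If the denominator of $c$ is divisible by $8$ and by every odd prime factor of $D_n$, then $\calE(f_c,n)$ holds.
\end{cor}
\begin{proof}
We may assume that $c\in\calA_n$. Then $\Phi_{n,c}$ is separable by Lemma \ref{pole_lem}, and no prime ramifies in $\Q(\Omega)$. Minkowski's theorem gives $\Omega\subset\Q$.
\end{proof}

\section{The local-global principle in a fixed period}\label{fixed_section}

We use Krumm's determination of the Galois groups of possible exceptions in periods $4$ and $5$. The statements about individual elements can be read off from the generators that he lists.

\begin{lem}[{\cite[Lemmas 4.4 and 4.10, Appendix A]{K1}}]\label{groups_lem}
Let $c\in\calA_n$, and suppose that $\Phi_{n,c}$ is separable and has no root in $K$. Let $G$ be its Galois group.
\begin{enumerate}
\item If $n=4$, then $G\cong(\Z/2\Z)^2$. Each nontrivial element acts as $f_c^2$ on two of the three cycles and trivially on the third.
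\item If $n=5$, then every orbit of $G$ on the six cycles has size at most $3$, and one of the following holds.
\begin{enumerate}
\item $G\cong(\Z/5\Z)^2$, and each nontrivial element rotates five cycles nontrivially.
\item $G\cong S_3\times\Z/5\Z$ or $G\cong(\Z/2\Z)^2$, and each involution acts on the cycles as a product of two disjoint transpositions.
\end{enumerate}
\end{enumerate}
\end{lem}

\subsection{The principle for period 4}

\begin{thm}\label{period4_thm}
Let $K$ be as in Theorem \ref{45_thm}(1). If $f_c$ has a point of period $4$ in $K_\p$ for a set of primes of density $1$, then it has one in $K$.
\end{thm}
\begin{proof}
Suppose not, and let $L$ be the splitting field of $\Phi_{4,c}$. By Chebotarev's theorem, $G=\Gal(L/K)$ is the union of the pointwise stabilizers of the $4$-cycles, and these are proper subgroups. So there are at least three $4$-cycles. Hence $\Phi_{4,c}$, which has degree $12$, is separable, and Lemma \ref{groups_lem}(1) applies. We will show that $L/K$ is unramified at every place. By class field theory the class group then has a quotient $(\Z/2\Z)^2$, a contradiction.

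Put $a=4c+3$. The sums $z_1,z_2,z_3$ of the three cycles lie in $K$, and they are the roots of $z^3+az+4$; see \cite{M2}. In particular,
\begin{equation}\label{z_eq}
z_1z_2(z_1+z_2)=-z_1z_2z_3=4.
\end{equation}
Let $x_0,x_1,x_2,x_3$ be a cycle with sum $z$. The elements $u=x_0+x_2$ and $v=x_1+x_3$ lie in $K$. From $x_1-x_3=(x_0-x_2)u$ and $x_2-x_0=(x_1-x_3)v$ we get $uv=-1$. Thus $z^2+4=(u-v)^2$ is a square in $K$. Moreover,
\[(1+u^2)(x_0-x_2)^2=2\sum x_i^2-u^2-v^2=2(z-4c)-z^2-2.\]
Eliminating $c$ by means of the cubic, we obtain
\begin{equation}\label{diff_eq}
z(1+u^2)(x_0-x_2)^2=(z+2)(z^2+4).
\end{equation}

Suppose that $\tau\in G$ is a nontrivial inertia element at some place. Number the cycles so that $\tau$ acts as $f_c^2$ on those with sums $z_1$ and $z_2$. At a finite place, $a$ is integral by Lemma \ref{pole_lem}, and we work in the local ring.

\emph{Case 1: a real place.} For both cycles $(x_0-x_2)^2<0$. Then \eqref{diff_eq} gives $z_1,z_2<0$, contrary to \eqref{z_eq}.

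\emph{Case 2: a prime $\p\mid2$.} Lemma \ref{two_lem} gives $4c\equiv1\pmod\p$, so $a\in\p$. Then every $z_j$ lies in $\p$, and $4\in\p^3$. This is impossible, because $2$ is unramified.

\emph{Case 3: an odd prime $\p$.} For both cycles $\bar x_0=\bar x_2$. By \eqref{diff_eq}, both $\bar z_1$ and $\bar z_2$ are roots of $(z+2)(z^2+4)$.

Assume first that neither equals $-2$. The squares $z_1^2+4$ and $z_2^2+4$ then lie in $\p$, hence in $\p^2$. As $z_1+z_2$ is a unit, it follows that $z_1\equiv z_2\pmod{\p^2}$. Now \eqref{z_eq} gives $1\equiv-2z_1$, and squaring gives $1\equiv-16\pmod{\p^2}$. This is impossible, because $17$ is unramified.

So we may assume that $\bar z_1=-2$. Then $\bar a=-2$, and $\bar z_2$ is a root of $z^2-2z+2$. The resultant of this polynomial and $(z+2)(z^2+4)$ is $200$, so $\p\mid5$. The discriminant $-4(a^3+108)$ of the cubic is a square, and
\[a^3+108=(a+2)(a^2-2a+4)+100\]
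lies in $\p$, hence in $\p^2$. Since $a^2-2a+4$ is a unit, $a\equiv-2\pmod{\p^2}$. The square $\prod_j(z_j^2+4)=4(a-4)^2+16$ is then congruent to $160$ modulo $\p^2$. This is impossible, because $5$ is unramified.
\end{proof}

\subsection{The principle for period 5}
The sums of the six $5$-cycles of $f_c$ are the roots of the following polynomial \cite[p.~99]{M2}:
\begin{multline*}
\Theta(c,z)=z^6+z^5+(11c+3)z^4+(18c+11)z^3+(19c^2+19c+44)z^2\\
+(17c^2-24c+36)z+9c^3+40c^2+28c+32.
\end{multline*}
In the variable $y=4t$, the factors of $\Delta_5$ are, up to sign,
\begin{align*}
\Delta_{5,1}&=y^4+y^3+y^2-9y+31,\\
\Delta_{5,5}&=y^{11}+31y^{10}+416y^9+3404y^8+20548y^7+98258y^6+370146y^5\\
&\qquad+1171676y^4+3301996y^3+7507332y^2+15699857y+28629151.
\end{align*}
The odd primes dividing the discriminant of $\Delta_{5,1}$ are $5$ and $11$. Those dividing the discriminant of $\Delta_{5,5}$ are $3$, $31$, $3701$ and $4217$. (See \cite[\S1 and Appendix A]{DK}. The only other odd prime factor of $D_5$ is $86131$, which comes from the resultant of the two factors.)

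Euclid's algorithm modulo these primes gives the following table. It lists all pairs $(p,\bar c)$ with $p$ odd such that $t=\bar c$ is a multiple root of $\Delta_{5,1}$ or a multiple root of $\Delta_{5,5}$ in characteristic $p$. The last row shows all multiple roots of $\Theta(\bar c,z)$, with their multiplicities.
\begin{equation}\label{table_eq}
\begin{array}{c|ccccccc}
p&3&5&11&31&31&3701&4217\\\hline
\bar c&-2&-1&-2&-2&0&-396&941\\
\Theta&(z+1)^3&\text{none}&(z-6)^2&(z-10)^3&(z-5)^6&(z-1832)^2&(z+1168)^3
\end{array}
\end{equation}

\begin{thm}\label{period5_thm}
Let $K$ be as in Theorem \ref{45_thm}(2). If $c\in\calA_5$, then $f_c$ has a point of period $5$ in $K$.
\end{thm}
\begin{proof}
We begin with a prime $\p\mid2$. Suppose that $4c$ is integral and $(4c)^5\equiv1\pmod\p$. The residue degree is not divisible by $4$, so $4c\equiv1$. In the notation of the proof of Lemma \ref{two_lem}, we have $\bar g=z^2+z$ and $\bar b_\sigma=0$ for all $\sigma$. A Frobenius element fixes some root $x$ of $\Phi_{5,c}$, so \eqref{translate_eq} shows that $\overline{x-\alpha}\in\F_\p$. This element is a root of
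\[\frac{\bar g^5(z)-z}{\bar g(z)-z}=(z^{15}+z^7+1)^2.\]
Since $z^{15}+z^7+1$ is irreducible over $\F_2$, the residue degree is divisible by $15$, which is excluded. So one of Lemmas \ref{pole_lem} and \ref{two_lem} applies at each prime above $2$. Hence $\Phi_{5,c}$ is separable, and its splitting field is unramified above $2$.

Suppose that $\Phi_{5,c}$ has no root in $K$, and apply Lemma \ref{groups_lem}(2). The group $G$ has a quotient of order $5$ in case (a), and of order $2$ in case (b). By the hypothesis on the narrow class number, the corresponding extension of $K$ is ramified at some prime $\p$. This prime is odd, and $c$ is integral at $\p$ by Lemma \ref{pole_lem}. Its inertia group in $G$ contains an element $\tau$ of order $5$ in case (a), and of order $2$ in case (b).

In both cases $\ind(\tau)\ge10$. Since $\disc_x\Phi_5=\pm\Delta_{5,5}^5\Delta_{5,1}^4$, Lemma \ref{index_lem} shows that $(p,\bar c)$ appears in \eqref{table_eq}. In case (a), five cycles reduce to fixed points, so five of the six roots of $\Theta(\bar c,z)$ lie in $\{5\bar\alpha,5\bar\beta\}$. In case (b), two disjoint pairs of cycles have congruent sums. In both cases $\Theta(\bar c,z)$ has two distinct multiple roots or a root of multiplicity at least $4$. The table leaves only $p=31$ and $\bar c=0$.

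As $31$ is a uniformizer at $\p$, we can write $c=31\gamma$ with $\gamma$ integral at $\p$. Then $\Theta(c,z+5)=z^6+b_5z^5+\dots+b_0$ with all $b_i\in\p$, and
\[b_0\equiv31(8+22\gamma),\qquad b_1\equiv31(21+10\gamma)\pmod{\p^2}.\]
Since $8\cdot10\not\equiv21\cdot22\pmod{31}$, one of $b_0,b_1$ has valuation $1$. The Newton polygon shows that $\Theta(c,z)$ has an irreducible factor of degree at least $5$ over $K_\p$. But the orbits of $G$ on the cycles have size at most $3$. This contradiction proves the theorem.
\end{proof}

\subsection{Failure of the principle in every period greater than 3}\label{counter_section}
The relation between local roots and decomposition groups used below is standard; see Sonn \cite{So}.

\begin{proof}[Proof of Theorem \ref{counter_thm}]
We first find a subgroup $V\le W$ such that each element of $V$ fixes a root, while no root is fixed by all of $V$. For $n=4$, take the group described in Lemma \ref{groups_lem}(1). For $n\ge5$ there are $r\ge6$ cycles. Choose three disjoint pairs of cycles, and let $s_1,s_2,s_3\in W$ be involutions, each interchanging one pair and fixing all other roots. Let $\pi\in W$ act trivially on these six cycles and as $f$ on the others. Then $V=\langle s_1s_2,s_2s_3,\pi\rangle$ is as required.

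By Theorem \ref{facts}(2), the Galois group of $\Phi_n$ over $E(t)$ is $W$ for every number field $E$. By Hilbert's irreducibility theorem, this group is preserved by infinitely many rational specializations. So we may choose distinct $c_1,\dots,c_M\in\Q$ inductively such that the $\Phi_{n,c_i}$ are separable and the splitting field $L$ of their product has Galois group $W^M$ over $\Q$. Let $F$ be the fixed field of $V^M$. Let $S$ be the set of primes of $F$ that ramify in $L$, and fix a prime $\mathfrak q\notin S$.

Let $P$ be the minimal polynomial of a primitive element of $L/F$. By weak approximation there is a monic $P_1\in F[x]$ of the same degree that is Eisenstein at $\mathfrak q$ and arbitrarily close to $P$ at each $v\in S$. Put $K=F[x]/(P_1)$. By Krasner's lemma we may assume that $K\otimes_FF_v\cong L\otimes_FF_v$ for all $v\in S$.

The prime $\mathfrak q$ is totally ramified in $K$, so $K\cap L=F$ and $\Gal(KL/K)=V^M$. Hence no $f_{c_i}$ has a point of period $n$ in $K$. If a prime $\p$ of $K$ lies above $S$, then $K_\p$ contains a copy of $L$. Otherwise its decomposition group in $V^M$ is cyclic, and so fixes a root of each $\Phi_{n,c_i}$. In both cases every $f_{c_i}$ has a point of period $n$ in $K_\p$.
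\end{proof}

\section{The local-global principle in all periods at once}\label{all_section}

In this section implied constants may depend on $K$, but never on $n$. Put $\calA_n(B)=\{c\in\calA_n:H(c)\le B\}$ and $Y=2^{[K:\Q]}B^2$. We regard the reduction $\bar c$ as a point of $\mathbf P^1(\F_\p)$. If $c\ne c'$ both have height at most $B$, the product formula applied to $c-c'$ gives
\begin{equation}\label{gap_eq}
\prod_{\p:\ \bar c=\bar c'}N\p\le Y.
\end{equation}

\subsection{Periods of moderate size}
We use Gallagher's larger sieve \cite{Ga}, in the form adapted to number fields in \cite{EEHK}. The point is that the roots of $\Phi_{n,c}$ come in groups of $n$, so only a proportion $O(1/n)$ of the residue classes can occur.

\begin{prop}\label{middle_prop}
For all $n\ge4$ and $B\ge1$ we have $\#\calA_n(B)\ll16^nB^{12/n}$.
\end{prop}
\begin{proof}
Let $\mathcal P$ be the set of primes $\p\nmid2D_n$ with $16^n\le N\p\le Q$, where $Q$ is chosen below. Let $\p\in\mathcal P$ and $q=N\p$. An absolutely irreducible plane curve of degree $d$ over $\F_q$ has at most $q+1+(d-1)(d-2)\sqrt q$ rational points \cite{AP}. By Theorem \ref{facts}(3), the curve $\Phi_n=0$ therefore has at most $2q$ points over $\F_\p$.

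If $c\in\calA_n$ is integral at $\p$ and $\Delta_n(\bar c)\ne0$, then the root supplied by Lemma \ref{red_lem} has period $n$, so at least $n$ of these points lie above $\bar c$. Hence $\calA_n$ has at most
\[2q/n+2^{n-1}+1\le3q/n\]
distinct reductions at $\p$. Put $A=\#\calA_n(B)$. By the Cauchy--Schwarz inequality, at least $nA^2/(3q)-A$ ordered pairs of distinct elements of $\calA_n(B)$ have equal reduction at $\p$. Summing the logarithm of \eqref{gap_eq} over all such pairs gives
\begin{equation}\label{sieve_eq}
\sum_{\p\in\mathcal P}\Bigl(\frac{nA^2}{3N\p}-A\Bigr)\log N\p\le A^2\log Y.
\end{equation}

We have $\sum_{N\p\le x}(\log N\p)/N\p=\log x+O(1)$. By Lemma \ref{Dn_lem}, the primes that divide $2D_n$ and have norm at least $16^n$ contribute $O(n4^n/16^n)=O(1)$ to this sum. So there is a constant $C=C(K)\ge0$ with
\[\sum_{\p\in\mathcal P}\frac{\log N\p}{N\p}\ge\log(Q/16^n)-C.\]
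Take $Q=e^C16^nY^{6/n}$. Then \eqref{sieve_eq} yields $A\log Y\le\sum_{\p\in\mathcal P}\log N\p\ll Q$.
\end{proof}

\subsection{Cycles over finite fields}
Proposition \ref{middle_prop} is sufficient when $n=o(\log B)$. For longer periods we need to know that cycles in $\F_q$ are usually noticeably shorter than $q$. Heath-Brown \cite{HB} saves a factor $\log\log q$ by computing the moments of the number of preimages under an iterate. This is not quite enough here, because of the factor $s$ in Lemma \ref{red_lem}. We follow his method, but use only the first $k$ moments of the $k$-th iterate. The monodromy calculation is standard; compare \cite{JKMT}.

\begin{lem}\label{image_lem}
Let $k$ be an odd positive integer and $q\ge2^{8k^2}$ an odd prime power. Let $f=x^2+a\in\F_q[x]$, and suppose that $f(0),\dots,f^k(0)$ are distinct. Then $\#f^k(\F_q)\ll q/k$, with an absolute implied constant. In particular, every cycle of $f$ in $\F_q$ has length $O(q/k)$.
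\end{lem}
\begin{proof}
The map $f^k$ is an \'etale cover of $U=\mathbf A^1\setminus\{f(0),\dots,f^k(0)\}$. Its monodromy group lies in the automorphism group $\Gamma_k$ of the binary rooted tree of depth $k$. This is a $2$-group, so the cover is tame.

Let $1\le i\le k$. If $f^i(x)=f^i(0)$ and $f^j(x)=0$ with $0\le j<i$, then $f^{i-j}(0)=f^i(0)$, so $j=0$. Thus the fibre of $f^i$ over $f^i(0)$ has one double point and is otherwise simple. Inertia there acts on level $i$ as a transposition of two siblings. If the geometric monodromy group at level $i-1$ is $\Gamma_{i-1}$, the conjugates of this transposition generate the kernel of $\Gamma_i\to\Gamma_{i-1}$. By induction, the geometric and arithmetic monodromy groups of $f^k$ both equal $\Gamma_k$.

Let $X$ be the number of leaves fixed by a uniformly random element of $\Gamma_k$, and let $\kappa(y)=\#\{x\in\F_q:f^k(x)=y\}$. By Burnside's lemma, the $j$-th fibre power of the cover has $\mathbf E(X^j)$ components, all geometrically irreducible. A component of degree $d$, genus $g$ and with $b$ punctures satisfies $2g-2+b=(k-1)d$. By Weil's theorem it has $q+O(kd\sqrt q)$ rational points. The degrees sum to $2^{jk}$, so
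\begin{equation}\label{moment_eq}
\sum_{y\in U(\F_q)}\kappa(y)^j=q\,\mathbf E(X^j)+O\bigl(k2^{k^2}\sqrt q\bigr)\qquad(1\le j\le k).
\end{equation}

An automorphism either exchanges the two halves of the tree or acts independently on them. Hence $\mathbf E\bigl((1+u_0)^X\bigr)=1+u_k$, where $u_{i+1}=u_i+u_i^2/2$. Equivalently, $1/u_{i+1}=1/u_i-1/(2+u_i)$. Taking $u_0=-1$ gives $\mathbf P(X>0)\le2/k$. Taking $u_0=1/k$ gives $u_k\le2/k$. Since
\[(1+1/k)^X-1\ge e^{X/2k}-1\ge(X/2k)^k/k!\ge(X/2k^2)^k,\]
we deduce that $\mathbf E\bigl((X/2k^2)^k\bigr)\le2/k$.

Let $T_k$ be the Chebyshev polynomial with $T_k(\cos\theta)=\cos k\theta$, and put
\[P(z)=4-4T_k\Bigl(1-\frac z{4k^2}\Bigr),\qquad F(z)=1+(z-1)\frac{P(z)}z.\]
We have $P(0)=0$ and $P'(0)=1$, so $F$ is a polynomial of degree $k$ with $F(0)=0$. The sum of the absolute values of its coefficients is $O(6^k)$, because $T_k$ has leading coefficient $2^{k-1}$ and all its roots in $[-1,1]$. On $[-1,1]$ we have $|T_k|\le1$, and for $w<-1$ we have $-(2|w|)^k\le T_k(w)<0$, as $k$ is odd. Therefore
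\[1\le F(z)\le9+4(z/2k^2)^k\qquad(z\ge1).\]
It follows that $\mathbf E(F(X))\le26/k$. Finally, \eqref{moment_eq} gives
\[\#f^k(\F_q)\le k+\sum_{y\in U(\F_q)}F(\kappa(y))\le\frac{26q}k+O\bigl(k6^k2^{k^2}\sqrt q\bigr)\ll\frac qk.\qedhere\]
\end{proof}

\subsection{Long periods}
Next we find many primes at which the factor $sp^e$ in Lemma \ref{red_lem} is bounded.

\begin{lem}\label{primes_lem}
There is an integer $w=w(K)$ with the following property. For all sufficiently large $x$ and all $n\le x^5$, there are $\gg x/(\log x\log\log x)$ primes $p\in(\sqrt x,x]$ that split completely in $K$ and satisfy $p\nmid n$ and $\gcd(p-1,n)\le w$.
\end{lem}
\begin{proof}
Let $M$ be the Galois closure of $K$ over $\Q$. Put $w=2|\disc M|$ and $E=M(\zeta_{w^2})$. The conductor of the abelian field $M\cap\Q(\zeta_{w^2})$ divides its discriminant, hence divides $w$. So there is a central element $\sigma\in\Gal(E/\Q)$ that is trivial on $M$ and sends $\zeta_{w^2}$ to $\zeta_{w^2}^{1+w}$. Let $\mathcal Q$ be the set of primes $p\le x$ with Frobenius element $\sigma$. Each such $p$ splits completely in $K$, and $(p-1)/w$ is an integer prime to $w$.

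If $d$ is prime to $w$, then $E\cap\Q(\zeta_d)=\Q$. Put $X=\pi(x)/[E:\Q]$. The Bombieri--Vinogradov theorem of Murty and Murty \cite{MM} gives a constant $\theta>0$ such that
\[\sum_{d\le x^\theta,\ (d,w)=1}\Bigl|\#\{p\in\mathcal Q:p\equiv1\bmod d\}-\frac X{\varphi(d)}\Bigr|\ll\frac x{(\log x)^2}.\]
Let $z=(\log x)^3$. By the fundamental lemma of sieve theory \cite[Lemma~6.3]{IK}, the number of $p\in\mathcal Q$ such that $(p-1)/w$ has no prime factor below $z$ is
\[(1+o(1))X\prod_{\substack{l<z\text{ prime}\\ l\nmid w}}\Bigl(1-\frac1{l-1}\Bigr)+O\Bigl(\frac x{(\log x)^2}\Bigr)\gg\frac x{\log x\log\log x}.\]
The integer $n$ has $O(\log x)$ prime factors, and each prime $l\ge z$ divides $p-1$ for at most $x/z$ values of $p$. Discard those $p$ for which $p-1$ and $n$ share a prime factor $l\ge z$, those dividing $n$, and those not exceeding $\sqrt x$. This removes $O(x/(\log x)^2)$ primes. For the remaining ones, $\gcd(p-1,n)$ divides $w$.
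\end{proof}

\begin{prop}\label{long_prop}
Let $B$ be large and $h=\log B$. The union of the sets $\calA_n(B)$ with $n>h/(\log h)^{1/4}$ has at most $\exp\bigl(O(h/(\log h)^{2/3})\bigr)$ elements.
\end{prop}
\begin{proof}
We first bound $n$ by the two-prime argument of \cite{MS}. Let $c\in\calA_n(B)$. The product of the norms of the primes at which $c$ is not integral is at most $B$. By the prime ideal theorem, $c$ is integral at two primes of norm $O(h)$ with distinct residue characteristics $p_1,p_2$. Lemma \ref{red_lem} gives $n=m_1s_1p_1^{e_1}=m_2s_2p_2^{e_2}$ with $m_i,s_i\ll h$. Since $p_1^{e_1}$ divides $m_2s_2$, we get $n\ll h^4$. It therefore suffices to prove the stated bound for a single $n$ with $h/(\log h)^{1/4}<n\ll h^4$.

Let $k$ be the least odd integer exceeding $(\log h)^{1/3}$, and put
\[x=h(\log\log h)^2,\qquad J=\lceil5h/\log h\rceil.\]
For large $B$, Lemma \ref{primes_lem} supplies at least $J$ rational primes. Choose $J$ of them, and a prime $\p$ of $K$ above each. These primes satisfy $N\p=p>\sqrt h\ge2^{8k^2}$, and the product of their norms exceeds $B^{5/2}>Y$. By \eqref{gap_eq}, an element of $\calA_n(B)$ is determined by its reductions at these $J$ primes.

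Let $\p$ be one of them and let $c\in\calA_n(B)$. Suppose that $c$ is integral at $\p$ and that $f_{\bar c}(0),\dots,f_{\bar c}^k(0)$ are distinct. In Lemma \ref{red_lem} we have $e=0$ and $s\le w$, while Lemma \ref{image_lem} gives $m\ll x/k$. Hence
\[n\ll h(\log\log h)^2/(\log h)^{1/3},\]
which contradicts the lower bound on $n$ when $B$ is large.

So $\bar c$ is either $\infty$ or a root of one of the polynomials $f_t^j(0)-f_t^i(0)$ with $1\le i<j\le k$. Such a polynomial is monic of degree $2^{j-1}$ in $t$, so there are at most $4^k$ possibilities for $\bar c$. We conclude that $\#\calA_n(B)\le4^{kJ}$, and $kJ\ll h/(\log h)^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
The statement $\calE(f_c,n)$ holds for $n\le3$ by \cite[Thm.~1.1]{K1}. Thus every $c$ outside $\bigcup_{n\ge4}\calA_n$ has properties (1) and (2), and it suffices to show that
\[\#\bigcup_{n\ge4}\calA_n(B)\ll_{\epsilon}B^\epsilon.\]
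Fix an integer $N\ge\max(4,24/\epsilon)$ and put $h=\log B$. The periods $4\le n<N$ contribute a bounded number of parameters, by Corollary \ref{finite_cor}. By Proposition \ref{middle_prop}, the periods $N\le n\le h/(\log h)^{1/4}$ contribute
\[\ll h\cdot16^{h/(\log h)^{1/4}}B^{12/N}\le B^{\epsilon/2+o(1)}.\]
The remaining periods contribute at most $B^{o(1)}$, by Proposition \ref{long_prop}.
\end{proof}

\subsection*{Concluding remarks}
Corollary \ref{finite_cor} and the two-prime argument show that the exceptional set of Theorem \ref{main_thm} contains only finitely many $c$ with a given number of non-integral primes. Parameters with many such primes are the remaining obstacle to finiteness. It would also be interesting to extend Theorem \ref{45_thm} to period $6$ over $\Q$. By Theorem \ref{ram_thm}, only inertia at the primes dividing $2D_6$ has to be considered, so it may be possible to prove $\calE(f,6)$ without deciding whether rational $6$-cycles exist.

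\end{document}
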